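\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dz}[1]{\|#1\|_{\Z}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Rate-optimal estimation of non-bandlimited spectral density from two uniform sampling grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a continuous time stationary process is observed at $n$ equally spaced times, aliasing is reduced by raising the sampling rate, which shortens the record. Srivastava and Sengupta balanced these effects and estimated the spectral density with mean squared error $O(n^{-2pq/(p+q+2pq)})$, where $q$ measures the smoothness of the density and $p$ its decay. We show that a second uniform grid improves this to $O(n^{-2q/(2q+1)})$ under the same conditions on the process. The two sampling rates stay fixed and may be arbitrarily low. If they are drawn at random, no decay condition is needed, and smoothness is required only at the frequency of interest. With finitely many suitable grids, the asymptotic mean squared error is strictly smaller than that of Masry's estimator at the best Poisson sampling rate. For Gaussian processes we also determine the order of the minimax risk over all sampling schemes, including sequential ones, in terms of the sample size, the record length and the minimum spacing. It follows that no scheme improves the new exponent, and that no estimator based on a single grid improves the old one.
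\end{abstract}

\section{Introduction}

Samples of a stationary process taken at a fixed uniform rate determine only a folded version of its spectral density. If the process is not bandlimited, no amount of such data identifies the density itself. The classical remedy, due to Shapiro and Silverman \cite{Shapiro}, is to sample at random times. Masry \cite{Masry} constructed a consistent estimator from Poisson samples. When the covariance function has a finite absolute moment of integer order $q$, its mean squared error (MSE) from $n$ samples is $O(n^{-2q/(2q+1)})$. Other point processes are treated in \cite{Lii}.

Srivastava and Sengupta \cite{SS} showed that uniform sampling also gives a consistent estimator if the rate grows with $n$. For a spectral density that has smoothness $q$ and decays like $|\lambda|^{-p}$, their main result \cite[Theorem 4]{SS} is that the optimally tuned smoothed periodogram satisfies
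\begin{equation}\label{old}
MSE=O\left(n^{-\frac{2pq}{p+q+2pq}}\right).
\end{equation}
They found that it tends to have less variance but more bias than Masry's estimator. They later treated cross-spectra and limit distributions \cite{SScross}, and proved that point process sampling with a minimum spacing is never alias-free for all spectra \cite{SSspacing}. Kartsioukas, Stoev and Hsing \cite{KSH} obtained rates on shrinking grids for function-valued processes. These are minimax, in terms of the record length, when the grid is fine enough for the discretization error to be negligible. On a shrinking grid, however, the record length is $o(n)$, and this is the source of the loss in (\ref{old}).

Deterministic non-uniform patterns have been studied as well. Clinger and Van Ness \cite{Clinger} used periodic patterns to estimate all covariances of a discrete time process. Vaidyanathan and Pal \cite{VP} did so with two uniform samplers having coprime spacings. The bias and variance of estimators based on periodic patterns are examined in \cite{SV}. The lags of these designs lie on a lattice, so the spectrum must again be bandlimited.

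We take from \cite{VP} the idea of correlating two uniform samplers, and apply it with rates whose ratio is irrational. The lags are then equidistributed, and the aliasing error vanishes although the rates stay fixed. This improves the exponent in (\ref{old}) to $2q/(2q+1)$ for every $p$ and $q$. It also leads to a smaller constant than that of \cite{Masry}, and to a rate theorem with weaker conditions on the spectrum than those of \cite{Masry} or \cite{SS}. We complement these results with lower bounds that hold for every sampling scheme. They show, in particular, that the second grid is necessary for any improvement of the exponent in (\ref{old}).

Let $X$ be a real, zero mean, mean square continuous and wide sense stationary process, with covariance function $C(t)=\int e^{i\omega t}\phi(\omega)d\omega$. Fix $d\ge2$ sampling rates $\rho_1,\ldots,\rho_d$ with sum $\rho$. Given a kernel $K$ that vanishes outside $[-1,1]$ and a window width $b_n$, put
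$$w(t)=\frac1{2\pi}K(b_nt)\cos(\lambda t),\qquad T_n=\frac{n-d}{\rho}-\frac2{b_n},\qquad m_r=\lfloor\rho_rT_n\rfloor .$$
The estimator is
\begin{align}
\widehat\phi_n(\lambda)&=\frac1{d(d-1)}\sum_{r\ne s}\widehat\phi_{rs}(\lambda),\label{est}\\
\widehat\phi_{rs}(\lambda)&=\frac1{m_r\rho_s}\sum_{j=1}^{m_r}\sum_{k\in\Z}
w\Big(\frac k{\rho_s}-\frac j{\rho_r}\Big)X\Big(\frac j{\rho_r}\Big)X\Big(\frac k{\rho_s}\Big).\label{pair}
\end{align}
It involves only the grid points in $[-1/b_n,T_n+1/b_n]$, of which there are at most $n$ in all. The reader may take $d=2$ everywhere except in Theorem~5(a).

Section~\ref{s2} establishes consistency. Section~\ref{s3} gives the rate of convergence, the comparison with Poisson sampling, and the result for random rates. Section~\ref{s4} contains the minimax theory, and Section~\ref{s5} a discussion. All proofs are collected in the appendix.

\section{Consistency of the estimator}\label{s2}

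The conditions on the process in this section are those of \cite{SS}, whose numbering we retain.

\head{Condition 1.} The envelope $h_0(t)=\sup_{s\ge|t|}|C(s)|$ is integrable.

\head{Condition 2.} The kernel $K$ is even and continuous, vanishes outside $[-1,1]$, and has $K(0)=1$.

\head{Condition 3.} $b_n\to0$ and $nb_n\to\infty$.

\head{Condition 4.} The rates do not depend on $n$, and $\rho_s/\rho_r$ is irrational for $r\ne s$.

\head{Remark 1.} Condition 4 takes the place of the requirement in \cite{SS} that the sampling rate tend to infinity. It places no restriction on the total rate $\rho$.

\begin{Thm}
Under Conditions 1--4, $E[\widehat\phi_n(\lambda)]\to\phi(\lambda)$ uniformly on bounded intervals.
\end{Thm}

The variance requires a restriction on the fourth order structure, which every Gaussian process meets.

\head{Condition 5.} The process has finite fourth moments. The joint cumulant of $X(t)$, $X(t+v_1)$, $X(t+v_2)$ and $X(t+v_3)$ is at most $g_1(v_1)g_2(v_2)g_3(v_3)$ in absolute value, where each $g_i\ge0$ is bounded, even, integrable and non-increasing on $[0,\infty)$.

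\medskip
Call a frequency $\lambda$ {\it regular} if $\lambda=0$, or if $\lambda/\pi\notin\rho_r\Z+\rho_s\Z$ for all $r,s$. All but countably many frequencies are regular. Define
\begin{equation}\label{V}
a_r=\sum_{l\ne0}\phi(\lambda+2\pi l\rho_r),\qquad
V(\lambda)=\rho\Bigg[\phi(\lambda)^2+\frac{2\phi(\lambda)}{d^2}\sum_ra_r+\frac{\sum_{r\ne s}a_ra_s}{d^2(d-1)^2}\Bigg].
\end{equation}

\begin{Thm}
Under Conditions 1--5, $Var[\widehat\phi_n(\lambda)]=O(1/(nb_n))$ uniformly in $\lambda$. At every regular frequency,
$$\lim_{n\to\infty}nb_nVar[\widehat\phi_n(\lambda)]=(1+\delta_{0,\lambda})V(\lambda)\int K^2(x)dx,$$
where $\delta$ is the Kronecker symbol.
\end{Thm}

Together, the two theorems show that the MSE tends to zero uniformly on bounded intervals.

\section{Rates of convergence}\label{s3}

A rate for the bias calls for quantitative versions of the above conditions. Let $\dz x$ be the distance from $x$ to the nearest integer.

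\head{Condition 1A.} For some real $q>0$, the envelope $h_q(t)=\sup_{s\ge|t|}s^q|C(s)|$ is integrable.

\head{Condition 1B.} For some $p>1$, $\phi(\omega)=O(|\omega|^{-p})$ as $|\omega|\to\infty$.

\head{Condition 2A.} The limit $k_q=\lim_{x\to0}(1-K(x))/|x|^q$ exists and is finite. It may be zero.

\head{Condition 4A.} The rates do not depend on $n$, and $\inf_{l\ge1}l\dz{l\rho_s/\rho_r}>0$ for $r\ne s$.

\head{Remark 2.} Conditions 1A and 4A imply Conditions 1 and 4, respectively. In \cite{SS} it is further assumed that $q>1$ and that $|\omega|^p\phi(\omega)$ has a positive limit. Condition 4A holds when the ratios are quadratic irrationals, for instance when $d=2$ and $\rho_2=\sqrt2\rho_1$.

\begin{Thm}
Let $\beta_q(\lambda)=\frac{k_q}{2\pi}\int|t|^qC(t)\cos(\lambda t)dt$. Under Conditions 1A, 2, 2A, 3 and 4,
$$E[\widehat\phi_n(\lambda)]-\phi(\lambda)=-\beta_q(\lambda)b_n^q+o(b_n^q)+A_n(\lambda)$$
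uniformly on bounded intervals, where the aliasing term $A_n$ has the following properties.
\begin{enumerate}
\item[(a)] Under Conditions 1B and 4A, $A_n(\lambda)=O(1/n)$ uniformly on bounded intervals.
\item[(b)] Without these two conditions, for each $\lambda$ and Lebesgue almost every $(\rho_1,\ldots,\rho_d)$, $A_n(\lambda)=O(n^{-\sigma})$ for all $\sigma<1$.
\end{enumerate}
\end{Thm}

\subsection{Choice of $b_n$}

In both cases the aliasing term is $o(n^{-1/2})$. It therefore plays no part in the choice of the window width.

\begin{Thm}
Assume Conditions 1A, 2, 2A and 5, and let $b_n=Rn^{-1/(2q+1)}$ with $R>0$. If Conditions 1B and 4A hold, then
\begin{equation}\label{new}
MSE[\widehat\phi_n(\lambda)]=O\left(n^{-\frac{2q}{2q+1}}\right)
\end{equation}
uniformly on bounded intervals. Without these two conditions, (\ref{new}) holds at each $\lambda$ for almost every vector of rates. In either case, if $\lambda$ is regular,
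\begin{equation}\label{lim}
\lim_{n\to\infty}n^{\frac{2q}{2q+1}}MSE[\widehat\phi_n(\lambda)]
=R^{2q}\beta_q(\lambda)^2+\frac{1+\delta_{0,\lambda}}{R}V(\lambda)\int K^2(x)dx .
\end{equation}
\end{Thm}

\head{Remark 3.} The exponent in (\ref{old}) equals $2q/(2q+1+q/p)$, so (\ref{new}) is always faster by a power of $n$. For an Ornstein--Uhlenbeck process and a second order kernel, $p=q=2$, and $n^{-2/3}$ becomes $n^{-4/5}$. The sampling rates can be set without knowledge of $p$, $q$ or $n$.

\subsection{Comparison with Poisson sampling}

Let $q$ be an integer, and let $K$ also have $q$ bounded derivatives. Consider Masry's estimator with the same kernel and window width, based on $n$ Poisson samples of intensity $\rho'$. By \cite{Masry}, in the form recorded in \cite[Section III-B]{SS}, it has leading bias $-\beta_q(\lambda)b_n^q$ and satisfies (\ref{lim}) with $V(\lambda)$ replaced by
$$\rho'\left[\phi(\lambda)+\frac{C(0)}{2\pi\rho'}\right]^2 .$$
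The infimum of this expression over $\rho'$ is $V^*(\lambda)=2C(0)\phi(\lambda)/\pi$.

\begin{Thm}
Assume Condition 1.
\begin{enumerate}
\item[(a)] If $\phi(\lambda)>0$, then for every sufficiently large $d$ there is a non-empty open set of rate vectors on which $V(\lambda)<V^*(\lambda)$.
\item[(b)] Suppose that $|\omega|^p\phi(\omega)$ has a finite positive limit, with $p>1$. For $\lambda>0$ take $d=2$ and $(\rho_1,\rho_2)=(\lambda,\sqrt2\lambda)$. Then $\lambda$ is regular, and $V(\lambda)/V^*(\lambda)=O(\lambda^{1-p})$ as $\lambda\to\infty$.
\end{enumerate}
\end{Thm}

Almost every vector in the open set of part (a) makes $\lambda$ regular and satisfies (\ref{lim}). Hence finitely many uniform grids give the same leading bias as Masry's estimator, and strictly smaller asymptotic variance and MSE than it has at any intensity. The trade-off found in \cite{SS} disappears. Like the best Poisson intensity, the rates in part (a) depend on $\phi$. Those in part (b) do not, and there the gain is unbounded.

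\subsection{Randomly chosen rates}

The null set in Theorem 4 depends on the process. Drawing the two rates at random gives a bound that is uniform over a much larger class. Here we write $C(t)=\int e^{i\omega t}F(d\omega)$, where the spectral measure $F$ need not have a density everywhere.

\head{Condition 1C.} $C(0)\le L$, and $F$ has a density $\phi\le L$ on $[\lambda-\eta,\lambda+\eta]$. There is a polynomial $P$, of degree less than $q$ and with coefficients bounded by $L$, such that $|\phi(\lambda+x)-P(x)|\le L|x|^q$ for $|x|\le\eta$.

\head{Condition 2B.} $K$ is infinitely differentiable and equals 1 near the origin, so that it is a flat-top kernel \cite{PR}.

\begin{Thm}
Let $d=2$, and let $\rho_1,\rho_2$ be uniform on $[\rho_0,2\rho_0]$, independent of each other and of $X$. Let $q,\eta,\rho_0>0$ and $b_n=n^{-1/(2q+1)}$. Under Conditions 1C, 2, 2B and 5,
$$E[\widehat\phi_n(\lambda)-\phi(\lambda)]^2\le c\,n^{-\frac{2q}{2q+1}}\qquad\mbox{for }n\ge n_0,$$
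where the expectation includes the rates, and $c$ and $n_0$ depend only on $q,L,\eta,\rho_0,K$ and the $g_i$.
\end{Thm}

\head{Remark 4.} Condition 1A implies Condition 1C by Taylor's formula. Away from $\pm\lambda$, the latter asks only for finite total power. It allows spectral lines, long memory and arbitrarily slow decay.

\head{Remark 5.} No deterministic design has such a uniform bound. Given $t_1,\ldots,t_n$, Dirichlet's approximation theorem provides a sequence $\omega\to\infty$ along which every $e^{i\omega t_j}\to1$. For $C$ satisfying Condition 1A, Gaussian samples with covariances $C(t)$ and $C(t)\cos(\omega t)$ then become indistinguishable, while the second spectral density tends to zero at $\lambda$.

\section{Optimality of the rates}\label{s4}

We now allow arbitrary sampling and take $X$ to be Gaussian. Fix $\lambda$, $p>1$, $q>0$ and $L>0$. For a real, even, continuous and integrable function $\psi$, let $C_\psi(t)=\int e^{i\omega t}\psi(\omega)d\omega$ and
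$$\|\psi\|_{p,q}=\sup_\omega(1+|\omega|)^p|\psi(\omega)|+\int\sup_{s\ge|t|}(1+s^q)|C_\psi(s)|\,dt .$$
The class $\mathcal F=\{\phi\ge0:\|\phi\|_{p,q}\le L\}$ imposes Conditions 1A and 1B uniformly. The corresponding processes have continuous versions, which we use.

A {\it scheme of type $(n,T,\Delta)$} observes $X$ at no more than $n$ distinct points of $[0,T]$, any two of which are at least $\Delta$ apart. For $T=\infty$ the whole line is available. The points may be visited in any order. Each point, and the decision to stop, may depend measurably on the earlier observations and on an independent random element $U$. Let $\mathcal R(n,T,\Delta)$ be the infimum, over such schemes and all estimators of $\phi(\lambda)$, of the supremum of the MSE over $\mathcal F$.

\begin{Thm}
For $n\ge1$, $1\le T\le\infty$ and $0\le\Delta\le1$,
$$\mathcal R(n,T,\Delta)\asymp\min(n,T)^{-\frac{2q}{2q+1}}+\Delta^{2p},$$
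with constants depending only on $\lambda,p,q,L$. The upper bound is attained with two deterministic uniform grids.
\end{Thm}

Taking $T=\infty$ and $\Delta=0$ shows that the rate in Theorems 4 and 6 is the best possible. A single grid ties the three quantities together through $T\approx n\Delta$, which accounts for (\ref{old}). The next theorem makes this precise. It also covers the setting of \cite{SS}, where the process is held fixed as $n$ grows.

\begin{Thm}
Consider any sequence of estimators based on $n$ equally spaced samples, taken at a non-random rate that may depend on $n$.
\begin{enumerate}
\item[(a)] The supremum of the MSE over $\mathcal F$ is at least $c\,n^{-2pq/(p+q+2pq)}$, where $c=c(\lambda,p,q,L)>0$.
\item[(b)] For each $\sigma>2pq/(p+q+2pq)$ there is a Gaussian process, satisfying Condition 1A and $|\omega|^p\phi(\omega)\to1$, for which $\limsup_n n^\sigma MSE=\infty$.
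\end{enumerate}
If $\sigma>2q/(2q+1)$, part (b) holds for every sequence of schemes of type $(n,\infty,0)$.
\end{Thm}

\head{Remark 6.} The usual Toeplitz matrix calculations do not apply to these lower bounds, since the sampling times may cluster and may depend on the data. We bound the Fisher information by a martingale argument, and then use a Nikolskii-type inequality for exponential sums. That inequality and its proof by translation invariance go back to Borwein and Erd\'elyi \cite{BE}; see also \cite{EMM}. The martingale expression for the information also appears in Wang's work on Gaussian process bandits \cite{Wang}. The term $\Delta^{2p}$ is a quantitative form of the counterexample in \cite{SSspacing}.

\section{Discussion}\label{s5}

With one uniform grid, the same parameter controls both the record length and the resolution of the lags, and the exponent of \cite{SS} is the best that this allows. Two grids separate these roles. They attain the exponent $2q/(2q+1)$, which neither random nor sequential sampling can exceed.

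Incommensurate grids, like Poisson sampling, produce some very close pairs of points. These points come from different samplers, each running at a fixed rate. If a minimum spacing is imposed on the combined design, the coprime grids in the proof of Theorem 7 respect it at the least possible cost in order of magnitude. This addresses a question raised in the discussion of \cite{SS}.

Our comparisons are asymptotic, and we have not examined small sample behaviour. Theorem 7 gives the order of the minimax risk but not its exact constant. Whether sequential sampling lowers that constant remains open.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We write $b=b_n$, and $c$ for a positive constant that may change from line to line. Let $\mu_r$ place mass $1/\rho_r$ at each point of $\Z/\rho_r$, and let $\tau_r=m_r/\rho_r$. Then
$$\widehat\phi_{rs}(\lambda)=\frac1{\tau_r}\int_{(0,T_n]}\int w(y-x)X(x)X(y)\,\mu_s(dy)\mu_r(dx),$$
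and $\tau_r\sim T_n\sim n/\rho$ under Condition 3. If $f\ge0$ is bounded, even, integrable and non-increasing on $[0,\infty)$, comparison of the sum with an integral gives
\begin{equation}\label{sum}
\sup_x\int f(y-x)\mu_r(dy)\le\frac{2f(0)}{\rho_r}+\int f .
\end{equation}
Applying this to $\min(f,f(u))$, we get
\begin{equation}\label{tail}
\lim_{u\to\infty}\sup_x\int_{|y-x|>u}f(y-x)\mu_r(dy)=0 .
\end{equation}
Finally, $D_m(x)=m^{-1}\sum_{j=1}^me^{2\pi ijx}$ satisfies
\begin{equation}\label{dir}
|D_m(x)|\le\min\{1,(2m\dz x)^{-1}\}.
\end{equation}

\head{Proof of Theorem 1.} Let
$$G_s(x)=\frac1{2\pi}\int C(y-x)e^{i\lambda(y-x)}\mu_s(dy).$$
By (\ref{tail}), this function is jointly continuous in $(x,\lambda)$. It has period $1/\rho_s$ in $x$. Integrating term by term over a period shows that its $l$th Fourier coefficient is $\phi(\lambda+2\pi l\rho_s)$. The coefficients are non-negative, so Fej\'er's theorem at $x=0$ shows that they are summable. Thus
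\begin{equation}\label{four}
G_s(x)=\sum_l\phi(\lambda+2\pi l\rho_s)e^{2\pi il\rho_sx}.
\end{equation}
Writing $K=1-(1-K)$ and averaging over $x=j/\rho_r$, we obtain $E[\widehat\phi_{rs}(\lambda)]=\phi(\lambda)+A_{rs}-B_{rs}$, where
\begin{align}
A_{rs}&=\sum_{l\ne0}\phi(\lambda+2\pi l\rho_s)\re D_{m_r}(l\rho_s/\rho_r),\label{A}\\
B_{rs}&=\frac1{2\pi\tau_r}\int_{(0,T_n]}\int[1-K(b(y-x))]C(y-x)\cos(\lambda(y-x))\,\mu_s(dy)\mu_r(dx).\label{B}
\end{align}
The factor $1-K(bt)$ is bounded and tends to zero uniformly for bounded $t$. So (\ref{sum}) and (\ref{tail}), with $f=h_0$, give $B_{rs}\to0$ uniformly in $\lambda$.

By Dini's theorem, $\sum_l\phi(\lambda+2\pi l\rho_s)$ converges to $G_s(0)$ uniformly for bounded $\lambda$. For each $l\ne0$, Condition 4 and (\ref{dir}) give $D_{m_r}(l\rho_s/\rho_r)\to0$. Hence $A_{rs}\to0$ uniformly for bounded $\lambda$.\hfill$\Box$

\head{Proof of Theorem 2.} The covariance of $X(x)X(y)$ and $X(x')X(y')$ is the sum of $C(x'-x)C(y'-y)$, $C(y'-x)C(x'-y)$ and the fourth cumulant. Accordingly,
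$$\tau_r\tau_{r'}Cov[\widehat\phi_{rs},\widehat\phi_{r's'}]=I_1+I_2+I_3,$$
where the three terms are integrated against
$$1_{(0,T_n]}(x)1_{(0,T_n]}(x')\,w(y-x)w(y'-x')\,\mu_r(dx)\mu_s(dy)\mu_{r'}(dx')\mu_{s'}(dy').$$
Condition 5 and (\ref{sum}) give $|I_3|\le c\tau_r$. In $I_1$ and $I_2$, bound $|w(y'-x')|$ by a constant and integrate out $x'$ and $y'$ by (\ref{sum}). Since $\int|w(y-x)|\mu_s(dy)\le c/b$, we get $|I_1|+|I_2|\le c\tau_r/b$. Therefore
\begin{equation}\label{var}
Var[\widehat\phi_{rs}(\lambda)]\le\frac c{\tau_rb},
\end{equation}
which proves the first assertion. This bound holds for all rates, all $m_r\ge1$ and all $b\le1$. Its constant depends only on $K$, the $g_i$, and upper bounds for $C(0)$, $\int h_0$, $1/\rho_r$ and $1/\rho_s$.

For the limit, define $\widetilde I_1$ and $\widetilde I_2$ by replacing the factor $1_{(0,T_n]}(x')K(b(y'-x'))$ in $I_1$ and $I_2$ by $K(b(y-x))$. We claim that each integral changes by $o(T_n/b)$. Fix $u>0$ and divide the domain into three parts.
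\begin{itemize}
\item The part where an argument of $C$ exceeds $u$ in absolute value contributes at most $\epsilon(u)T_n/b$, before and after the replacement. Here $\epsilon(u)\to0$ as $u\to\infty$, by (\ref{tail}).
\item The part where $x$ is within $u+1/b$ of $0$ or $T_n$ contributes $O((u+1/b)/b)=o(T_n/b)$.
\item On the rest, $w(y-x)\ne0$ forces $x'\in(0,T_n]$, and $|y'-x'|$ differs from $|y-x|$ by at most $2u$. Since $K$ is even and uniformly continuous, the two factors differ by $o(1)$ uniformly.
\end{itemize}
Letting $n\to\infty$ and then $u\to\infty$ proves the claim.

Write $y'-x'=(y-x)+(y'-y)-(x'-x)$ and integrate out $x'$ and $y'$. With $G_s^+(x)=e^{2i\lambda x}G_s(x)$, the identity $2\cos\theta\,\re(e^{i\theta}z)=\re(z+e^{2i\theta}z)$ gives
$$\widetilde I_1=\frac12\re\int_{(0,T_n]}\int K^2(b(y-x))\left[\overline{G_{r'}(x)}G_{s'}(y)+\overline{G^+_{r'}(x)}G^+_{s'}(y)\right]\mu_s(dy)\mu_r(dx).$$
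The same formula with $r'$ and $s'$ interchanged gives $\widetilde I_2$.

For an absolutely convergent series $f(x)=\sum_jc_je^{i\nu_jx}$, let $\mathcal M_rf$ be the sum of the $c_j$ with $\nu_j\in2\pi\rho_r\Z$. Then, uniformly in $x$,
\begin{equation}\label{mean}
\frac1{T_n}\int_{(0,T_n]}f\,d\mu_r\to\mathcal M_rf,\qquad
b\int K^2(b(y-x))f(y)\mu_r(dy)\to\mathcal M_rf\int K^2 .
\end{equation}
It suffices to check this for $f(x)=e^{i\nu x}$. If $z=e^{i\nu/\rho_r}$ equals 1, the two expressions are Riemann sums. If $z\ne1$, the first is a bounded geometric sum divided by $T_n$. In the second, multiply by $1-z$ and sum by parts. This leaves $b$ times a sum of $O(1/b)$ terms, each bounded by a constant times an increment of $K^2$ over a step $b/\rho_r$, which is $o(1)$.

By (\ref{four}) and Condition 4, $\mathcal M_rG_{r'}=f_{rr'}$, where $f_{rr'}=\phi(\lambda)+\delta_{r,r'}a_r$. At a regular frequency, $\mathcal M_rG^+_{r'}=\delta_{0,\lambda}f_{rr'}$. Hence (\ref{mean}) yields
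$$nb\,Cov[\widehat\phi_{rs},\widehat\phi_{r's'}]\to\frac\rho2(1+\delta_{0,\lambda})(f_{rr'}f_{ss'}+f_{rs'}f_{sr'})\int K^2 .$$
Summed over $r\ne s$ and $r'\ne s'$, each of the two products gives
$$d^2(d-1)^2\phi(\lambda)^2+2(d-1)^2\phi(\lambda)\sum_ra_r+\sum_{r\ne s}a_ra_s .$$
Division by $d^2(d-1)^2$ completes the proof.\hfill$\Box$

\head{Proof of Theorem 3.} The ratio $(1-K(bt))/|bt|^q$ is bounded, and tends to $k_q$ uniformly for bounded $t\ne0$. Applying (\ref{sum}) and (\ref{tail}) with $f=h_q$ to (\ref{B}), we get
$$b^{-q}B_{rs}=\frac1{m_r}\sum_{j=1}^{m_r}Q(j/\rho_r)+o(1),\qquad
Q(x)=\frac{k_q}{2\pi}\int|y-x|^qC(y-x)\cos(\lambda(y-x))\mu_s(dy).$$
The function $Q$ is continuous, has period $1/\rho_s$, and has mean $\beta_q(\lambda)$. By Weyl's equidistribution theorem, the average tends to $\beta_q(\lambda)$. The convergence is uniform for bounded $\lambda$, because $Q$ is jointly continuous in $(x,\lambda)$. This gives the expansion, with $A_n$ the average of the $A_{rs}$. Put $\alpha=\rho_s/\rho_r$.

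(a) By Condition 4A, the points $l\alpha$, $0\le l\le2^j$, are at least $c2^{-j}$ apart modulo 1. Hence $\sum_{l=1}^{2^j}\dz{l\alpha}^{-1}\le c(j+1)2^j$. For bounded $\lambda$, Condition 1B, (\ref{dir}) and (\ref{A}) now give
$$|A_{rs}|\le\frac cn\sum_{l\ge1}\frac1{l^p\dz{l\alpha}}\le\frac cn\sum_{j\ge0}(j+1)2^{j(1-p)}=O(1/n).$$

(b) For $0<\sigma<1$, (\ref{dir}) gives
$$|A_{rs}|\le m_r^{-\sigma}\sum_{l\ne0}\phi(\lambda+2\pi l\rho_s)\dz{l\alpha}^{-\sigma}.$$
With $\rho_s$ fixed, the integral of this series over any unit interval of $\alpha$ is $a_s\int_0^1\dz x^{-\sigma}dx<\infty$. The series is therefore finite for almost every $\rho_r$. Fubini's theorem and a sequence $\sigma\uparrow1$ finish the proof.\hfill$\Box$

\head{Proof of Theorem 4.} Almost every rate vector satisfies Condition 4. In both cases of Theorem 3, $A_n=o(n^{-1/2})=o(b^q)$. Adding the squared bias to the variance from Theorem 2 gives (\ref{new}) and (\ref{lim}).\hfill$\Box$

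\head{Proof of Theorem 5.} (a) First evaluate (\ref{V}) at the equal rates $\rho_r=C(0)/(2\pi d\phi(\lambda))$. By (\ref{four}) at $x=0$,
$$\left|\phi(\lambda)+a_r-\frac{C(0)}{2\pi\rho_r}\right|\le\frac1{\pi\rho_r}\sum_{k\ge1}h_0(k/\rho_r)\le\frac2\pi\int_{1/(2\rho_r)}^\infty h_0(t)dt .$$
Thus $a_r=(d-1)\phi(\lambda)+o(1)$ as $d\to\infty$. Substitution gives
$$V(\lambda)=V^*(\lambda)\left[1-\frac3{4d}+o\Big(\frac1d\Big)\right],$$
which is less than $V^*(\lambda)$ for large $d$. By Condition 1, the series defining $G_r(0)$ converges locally uniformly in $\rho_r$. So $V(\lambda)$ is continuous in the rates, and the inequality persists on a neighbourhood.

(b) The frequency is regular because $1/\pi\notin\Z+\sqrt2\Z$. Since $|\lambda+2\pi l\rho_r|\ge|l|\lambda$ for $l\ne0$, we have $a_r=O(\lambda^{-p})$. Hence $V(\lambda)=O(\lambda^{1-2p})$, whereas $V^*(\lambda)\asymp\lambda^{-p}$.\hfill$\Box$

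\head{Proof of Theorem 6.} By symmetry it suffices to treat $\widehat\phi_{12}$. Let $W(x)=(2\pi)^{-1}\int K(t)e^{ixt}dt$ and $W_b(x)=W(x/b)/b$. By Condition 2B, $W$ is an even Schwartz function with integral 1, and its moments of positive integer order vanish. Put
$$\Omega(x)=\int w(t)e^{ixt}dt=\tfrac12[W_b(x-\lambda)+W_b(x+\lambda)],\qquad\nu_l=\nu+2\pi l\rho_2 .$$
Poisson summation in $k$ gives
\begin{equation}\label{H}
H(\omega,\nu):=\frac1{m_1\rho_2}\sum_{j=1}^{m_1}\sum_kw\Big(\frac k{\rho_2}-\frac j{\rho_1}\Big)e^{i\nu k/\rho_2-i\omega j/\rho_1}
=\sum_l\Omega(\nu_l)D_{m_1}\Big(\frac{\nu_l-\omega}{2\pi\rho_1}\Big).
\end{equation}
Given the rates, $\widehat\phi_{12}$ has mean $\int H(\nu,\nu)F(d\nu)$. The cumulant term of its conditional variance is at most $c/n$, by the bound on $I_3$, which did not use Condition 1. The other two terms add up to
\begin{equation}\label{HV}
\iint\big[|H(\omega,\nu)|^2+H(\omega,\nu)H(\nu,\omega)\big]F(d\omega)F(d\nu)\le2\iint|H(\omega,\nu)|^2F(d\omega)F(d\nu).
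\end{equation}

{\it Averaging over $\rho_1$.} For large $n$ we have $m_1\ge n/4$, whatever the rates. Then $|D_{m_1}(x)|\le\Psi(x):=\min\{1,2/(n\dz x)\}$, and $\int_0^1\Psi^2\le8/n$. We have
\begin{equation}\label{psi}
E\,\Psi^2\Big(\frac y{2\pi\rho_1}\Big)\le
\begin{cases}c\min\{1,(ny)^{-2}\},&|y|\le\pi\rho_0,\\ c/n,&|y|>\pi\rho_0.\end{cases}
\end{equation}
In the first case the argument of $\Psi$ lies in $[-1/2,1/2]$. In the second, its absolute value has a density bounded by $2/z$ on $[z,2z]$, where $z=|y|/(4\pi\rho_0)>1/4$. The expectation is then at most $16(z+1)/(zn)$.

{\it Averaging over $\rho_2$.} Uniformly in $\nu$,
\begin{equation}\label{om}
\sum_l|\Omega(\nu_l)|\le\frac cb,\qquad E\sum_{l\ne0}|\Omega(\nu_l)|\le c .
\end{equation}
The first bound follows from $|W_b(x)|\le cb^{-1}(1+|x|)^{-2}$. For the second, the densities of the variables $2\pi l\rho_2$, $l\ne0$, add up at $y$ to $(2\pi\rho_0)^{-1}\sum_{z\le l\le2z}l^{-1}\le1/(\pi\rho_0)$, with $z=|y|/(4\pi\rho_0)$. Also $\int|\Omega|\le\int|W|$.

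Let $\mathcal N$ be the set of points within $\eta/2$ of $\lambda$ or $-\lambda$. Since $|W(x)|\le c|x|^{-2q-2}$ and $b^{2q+1}=1/n$,
\begin{equation}\label{off}
|\Omega(x)|\le\frac cn\left[(1+|x-\lambda|)^{-2}+(1+|x+\lambda|)^{-2}\right]\qquad(x\notin\mathcal N).
\end{equation}
The symmetric measure $F$ has density at most $L$ on $\mathcal N$, so $\int|\Omega|dF\le c$.

{\it The conditional mean.} The term $l=0$ in (\ref{H}) contributes $\int\Omega\,dF=\int W_b(\omega-\lambda)F(d\omega)$. Since $\int W_bP=P(0)=\phi(\lambda)$, this differs from $\phi(\lambda)$ by at most
$$L\int|W_b(x)||x|^qdx+\int_{|x|>\eta}|W_b(x)P(x)|dx+L\sup_{|x|>\eta}|W_b(x)|\le cb^q .$$
Let $A$ be the contribution of the terms $l\ne0$. By the Cauchy--Schwarz inequality and (\ref{om}),
$$|A|^2\le\frac cb\int\sum_{l\ne0}|\Omega(\nu_l)|\,\Psi^2(l\rho_2/\rho_1)F(d\nu).$$
Average over $\rho_1$ by the second case of (\ref{psi}), and then over $\rho_2$ by (\ref{om}). This gives $E|A|^2\le c/(nb)$.

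{\it The conditional variance.} Let $J(x)=\int E\Psi^2((x-\omega)/(2\pi\rho_1))F(d\omega)$. Then $J\le L$ everywhere. For $x\in\mathcal N$, the measure $F$ has density at most $L$ within $\eta/2$ of $x$, so (\ref{psi}) gives $J(x)\le c/n$. The Cauchy--Schwarz inequality in (\ref{H}), together with (\ref{om}) and (\ref{off}), yields
$$E\iint|H|^2\,dF\,dF\le\frac cb\,E\int\sum_l|\Omega(\nu_l)|J(\nu_l)F(d\nu)
\le\frac c{nb}\,E\int\Big[1+\sum_l|\Omega(\nu_l)|\Big]F(d\nu)\le\frac c{nb}.$$
In view of (\ref{HV}), the MSE is at most $c(b^{2q}+1/(nb))$.\hfill$\Box$

\head{Proof of Theorem 7.} Let $N=\min(n,T)$. For the upper bound we may assume that $N$ exceeds a fixed constant, since otherwise the estimator 0 suffices. Take a kernel satisfying Conditions 2 and 2A, and use $\widehat\phi_{12}$ from (\ref{pair}) with
$$M=\lfloor\min(\sqrt N,1/\Delta)\rfloor,\qquad\rho_1=1,\qquad\rho_2=\frac M{M+1},\qquad b=N^{-1/(2q+1)}.$$
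Let $m_1$ be the largest multiple of $M+1$ not exceeding $N/3$. For large $N$ we have $m_1\ge N/4$, and both the number of points and the length of the record are at most $2m_1+2/b+1\le N$. All points lie in $\Z/M$, and $1/M\ge\Delta$. After a shift of the origin, the scheme is of type $(n,T,\Delta)$.

The lags in (\ref{pair}) are $v/M$ with $v=k(M+1)-jM$. For fixed $j$, the integer $v$ runs once through the residue class of $j$ modulo $M+1$. Every $v$ thus occurs $m_1/(M+1)$ times, and
$$E[\widehat\phi_{12}(\lambda)]=\frac1M\sum_vw(v/M)C(v/M).$$
Using $|1-K(x)|\le c|x|^q$, and (\ref{four}) at $x=0$ with rate $M$, we bound the absolute bias by
$$\frac{cb^q}M\sum_{v\ne0}h_q(v/M)+\sum_{l\ne0}\phi(\lambda+2\pi lM)\le c(b^q+M^{-p})\le c(b^q+N^{-1/2}+\Delta^p).$$
The variance is at most $c/(Nb)$ by (\ref{var}). The constants are uniform over $\mathcal F$, and the upper bound follows.

For the lower bound, let $\phi_*(\omega)=(1+\omega^2)^{-p/2}$. All its derivatives are integrable, so its covariance function decays faster than any power, and $\|\phi_*\|_{p,q}<\infty$. Apply Lemma 2 below with $\phi_0=2\epsilon\phi_*$, where $\epsilon$ is so small that $\|\phi_0\|_{p,q}+\epsilon\le L$.\hfill$\Box$

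\begin{Lem}
Let $\phi_\theta=\phi_0+\theta\zeta$ be strictly positive spectral densities with $0\le\zeta\le\kappa\phi_\theta$. Let a sequential scheme observe the corresponding continuous Gaussian process at exactly $n$ distinct times. Suppose that, for all times $t_1,\ldots,t_n$ it can select, every $f(\omega)=\sum_kc_ke^{it_k\omega}$ with complex coefficients satisfies
\begin{equation}\label{nik}
|f(\omega)|^2\le\Lambda\int|f|^2\phi_\theta\qquad\mbox{whenever }\zeta(\omega)>0 .
\end{equation}
Then the score has mean zero, and the Fisher information satisfies $I(\theta)\le\kappa\Lambda\int\zeta$.
\end{Lem}

\head{Proof of Lemma 1.} Let $Y_k=X(t_k)$, and let $\mathcal G_k$ be generated by $U,Y_1,\ldots,Y_k$. The time $t_k$ is $\mathcal G_{k-1}$-measurable. Given $U$, the likelihood is the product of the successive Gaussian conditional densities. It therefore equals the $N(0,\Sigma)$ density at $Y$, where $\Sigma=(C_{\phi_\theta}(t_j-t_k))$ is evaluated at the selected times. This matrix is non-singular, and the score is
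$$\ell=\tfrac12\big[Y^{\top}\Sigma^{-1}\dot\Sigma\Sigma^{-1}Y-{\rm tr}(\Sigma^{-1}\dot\Sigma)\big],\qquad\dot\Sigma=(C_\zeta(t_j-t_k)).$$

Use the inner product $\langle f_1,f_2\rangle=\int f_1\overline{f_2}\phi_\theta$. It is real on functions with $f(-\omega)=\overline{f(\omega)}$. The Gram--Schmidt procedure gives orthonormal functions $e_k=\sum_{j\le k}\Gamma_{kj}e^{it_j\omega}$, with $\Gamma$ real and $\Sigma^{-1}=\Gamma^{\top}\Gamma$. Each $e_k$ is $\mathcal G_{k-1}$-measurable. The standardized prediction error $Z_k=\sum_{j\le k}\Gamma_{kj}Y_j$ is $N(0,1)$ given $\mathcal G_{k-1}$.

Put $v_k=(\zeta/\phi_\theta)^{1/2}e_k$ and $S_k=\sum_{j\le k}Z_jv_j$. Since $\|v_k\|^2\le\kappa$, all moments below are finite. We have $(\Gamma\dot\Sigma\Gamma^{\top})_{jk}=\langle v_j,v_k\rangle$, and so
$$\ell=\tfrac12\Big[\|S_n\|^2-\sum_k\|v_k\|^2\Big]=\sum_k\Big[Z_k\langle S_{k-1},v_k\rangle+\tfrac12(Z_k^2-1)\|v_k\|^2\Big].$$
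The summands are martingale differences. Hence $E\ell=0$ and
$$I(\theta)=E\sum_k\Big[\langle S_{k-1},v_k\rangle^2+\tfrac12\|v_k\|^4\Big].$$

To bound this sum, consider
$$\Phi_k=\kappa\|S_k\|^2-\sum_{j\le k}\langle S_k,v_j\rangle^2,\qquad\Phi_0=0 .$$
Bessel's inequality for $(\zeta/\phi_\theta)^{1/2}S_k$ and the $e_j$ shows that $\Phi_k\ge0$. From $S_k=S_{k-1}+Z_kv_k$ we obtain
$$E[\Phi_k\mid\mathcal G_{k-1}]=\Phi_{k-1}+\kappa\|v_k\|^2-\langle S_{k-1},v_k\rangle^2-\sum_{j\le k}\langle v_k,v_j\rangle^2 .$$
The last sum is at least $\|v_k\|^4$. Taking expectations, summing over $k$ and using $E\Phi_n\ge0$, we get
$$I(\theta)\le\kappa E\sum_k\|v_k\|^2=\kappa E\int\zeta(\omega)\sum_k|e_k(\omega)|^2d\omega .$$
Finally, for fixed $\omega$ with $\zeta(\omega)>0$, (\ref{nik}) applied to $f=\sum_k\overline{e_k(\omega)}e_k$ gives $\sum_k|e_k(\omega)|^2\le\Lambda$.\hfill$\Box$

\begin{Lem}
Suppose that $\|\phi_0\|_{p,q}<\infty$ and $\phi_0(\omega)\ge2\epsilon(1+|\omega|)^{-p}$, where $\epsilon>0$. There is $c=c(\lambda,p,q,\epsilon)>0$ with the following property. For every scheme of type $(n,T,\Delta)$, with $T\ge1$ and $\Delta\le1$, and every estimator, there is a real even Schwartz function $\psi$ with $\|\psi\|_{p,q}\le\epsilon$ such that the MSE at $\phi_0+\psi$ is at least $c[\min(n,T)^{-2q/(2q+1)}+\Delta^{2p}]$.
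\end{Lem}

\head{Proof of Lemma 2.} Every density $\phi_0+\psi$ in the statement is at least $\epsilon(1+|\omega|)^{-p}$. It suffices to obtain the two terms separately.

{\it First term.} Let $N=\min(n,T)$ and $b=N^{-1/(2q+1)}$. Ignoring the spacing constraint, we may add observations so that exactly $n$ are taken. Fix a smooth even function $0\le\zeta_0\le1$, supported in $[-1,1]$, with $\zeta_0(0)=1$. Put
$$\zeta(\omega)=\zeta_0\Big(\frac{\omega-\lambda}b\Big)+\zeta_0\Big(\frac{\omega+\lambda}b\Big).$$
Then $\zeta(\lambda)\ge1$ and $\int\zeta\le4b$. Also $C_\zeta(t)=2bC_{\zeta_0}(bt)\cos(\lambda t)$, so that $\|\zeta\|_{p,q}\le cb^{-q}$. Thus $\psi=\theta\zeta$ is admissible for $|\theta|\le\theta_0=c_1b^q$, with a small constant $c_1$. For these $\theta$, the density $\phi_\theta=\phi_0+\theta\zeta$ is bounded below by a constant on $|\omega|\le|\lambda|+2$. Hence $\kappa$ in Lemma 1 may be taken constant.

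We next verify (\ref{nik}) with $\Lambda=cN$. Let $|\omega|\le|\lambda|+1$. Let $f_1,\ldots,f_n$ be a basis of the span of the $n$ exponentials that is orthonormal in $L^2[0,1]$. Since $\int_0^1\sum_k|f_k|^2=n$, some $s\in[0,1]$ has $\sum_k|f_k(s)|^2\le n$. Then $|f(s)|^2\le n\int_0^1|f|^2$ throughout the span. The span is translation invariant, so
$$|f(\omega)|^2\le n\int_{\omega-s}^{\omega-s+1}|f|^2\le cn\int|f|^2\phi_\theta .$$
If $T<\infty$, fix a Schwartz function $\chi$ with $\int\chi(x)e^{itx}dx=1$ for $|t|\le1$. Since $0\le t_k\le T$, we have $f(\omega)=\int f(\omega+x)T\chi(Tx)dx$. By the Cauchy--Schwarz inequality and $T\ge1$,
$$|f(\omega)|^2\le\int|f|^2\phi_\theta\cdot\frac1\epsilon\int T^2|\chi(Tx)|^2(1+|\omega+x|)^pdx\le cT\int|f|^2\phi_\theta .$$

Lemma 1 now gives $I(\theta)\le cNb$. The likelihood is continuously differentiable in $\theta$, and the score has mean zero. The van Trees inequality \cite{GL}, with prior density $\theta_0^{-1}\cos^2(\pi\theta/(2\theta_0))$, then states that every estimator $\widehat\theta$ satisfies
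$$\sup_{|\theta|\le\theta_0}E_\theta(\widehat\theta-\theta)^2\ge\Big[\sup_{|\theta|\le\theta_0}I(\theta)+\frac{\pi^2}{\theta_0^2}\Big]^{-1}.$$
As $Nb=b^{-2q}$, the right side is at least $cb^{2q}$. Since $\phi_\theta(\lambda)=\phi_0(\lambda)+\theta\zeta(\lambda)$ and $\zeta(\lambda)\ge1$, the same bound holds for estimating $\phi_\theta(\lambda)$.

{\it Second term.} Let $\Delta>0$. Fix a smooth even function $\gamma\ge0$, not identically zero, with $\gamma(0)=0$ and support in $|t|\le1/(1+|\lambda|)$. Let $\widetilde\gamma(x)=(2\pi)^{-1}\int\gamma(t)\cos(xt)dt$, and put
$$\psi(\omega)=c_2\Delta^p\widetilde\gamma(\Delta\omega),\qquad\mbox{so that}\qquad C_\psi(t)=c_2\Delta^{p-1}\gamma(t/\Delta).$$
Since $\widetilde\gamma$ is a Schwartz function and $\Delta(1+|\omega|)\le1+\Delta|\omega|$, we have $\|\psi\|_{p,q}\le\epsilon$ for a small constant $c_2$. On the support of $\gamma$, $\cos(\Delta\lambda t)\ge\cos1$, so $\psi(\lambda)\ge c\Delta^p$.

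However, $C_\psi$ vanishes at $0$ and for $|t|\ge\Delta$, that is, at every lag the scheme can produce. The data therefore have the same law under $\phi_0$ and $\phi_0+\psi$. At one of these densities the MSE is at least $\psi(\lambda)^2/4$.\hfill$\Box$

\head{Proof of Theorem 8.} (a) After a shift of the origin, a single grid of rate $\rho$ is a scheme of type $(n,T,\Delta)$ with $T=\max(1,n/\rho)$ and $\Delta=\min(1,1/\rho)$. Let $\rho_*=n^{q/(p+q+2pq)}$. If $\rho\le\rho_*$, then $\Delta\ge1/\rho_*$. Otherwise $T\le n/\rho_*$. In both cases
\begin{equation}\label{one}
\min(n,T)^{-\frac{2q}{2q+1}}+\Delta^{2p}\ge n^{-\frac{2pq}{p+q+2pq}},
\end{equation}
and Theorem 7 applies.

(b) The real, even, continuous functions $\psi$ with $\|\psi\|_{p,q}<\infty$ and $|\omega|^p\psi(\omega)\to0$ form a Banach space. Indeed, a Cauchy sequence converges in the weighted supremum norm, so the functions $C_\psi$ converge uniformly, and Fatou's lemma handles the second part of the norm. Let $\mathcal B$ consist of the densities $\phi_*+\psi$, with $\psi$ in this space and $\|\psi\|_{p,q}<1/2$. They satisfy the conditions of part (b) and exceed $\frac12(1+|\omega|)^{-p}$.

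For each data vector, the likelihood is continuous in $\phi\in\mathcal B$. By Fatou's lemma, the risk $MSE_n(\phi)$ is lower semicontinuous. Hence the sets
$$\mathcal B_k=\{\phi\in\mathcal B:\ n^\sigma MSE_n(\phi)\le k\mbox{ for all }n\ge k\}$$
are closed in $\mathcal B$. If part (b) failed, they would cover $\mathcal B$. By Baire's theorem, one of them would contain a closed ball of some radius $\epsilon\le1/4$. Lemma 2 at the centre of this ball, together with (\ref{one}), gives a contradiction for large $n$. The last assertion of the theorem follows in the same way from Lemma 2 with $T=\infty$ and $\Delta=0$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{Shapiro} H. S. Shapiro and R. A. Silverman, ``Alias-free sampling of random noise,'' {\it J. Soc. Indust. Appl. Math.}, vol. 8, 1960.
\bibitem{Masry} E. Masry, ``Poisson sampling and spectral estimation of continuous-time processes,'' {\it IEEE Trans. Inf. Theory}, vol. 24, 1978.
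\bibitem{Lii} K.-S. Lii and E. Masry, ``Spectral estimation of continuous-time stationary processes from random sampling,'' {\it Stochastic Process. Appl.}, vol. 52, 1994.
\bibitem{SS} R. Srivastava and D. Sengupta, ``Consistent estimation of non-bandlimited spectral density from uniformly spaced samples,'' arXiv:0906.5045, 2009.
\bibitem{SScross} R. Srivastava and D. Sengupta, ``Asymptotic distribution of a consistent cross-spectrum estimator based on uniformly spaced samples of a non-bandlimited process,'' arXiv:1006.1575, 2010.
\bibitem{SSspacing} R. Srivastava and D. Sengupta, ``Effect of inter-sample spacing constraint on spectrum estimation with irregular sampling,'' arXiv:1004.4686, 2010.
\bibitem{KSH} R. Kartsioukas, S. Stoev and T. Hsing, ``Spectral density estimation of function-valued spatial processes,'' arXiv:2302.02247, 2023.
\bibitem{Clinger} W. Clinger and J. W. Van Ness, ``On unequally spaced time points in time series,'' {\it Ann. Statist.}, vol. 4, 1976.
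\bibitem{VP} P. P. Vaidyanathan and P. Pal, ``Sparse sensing with co-prime samplers and arrays,'' {\it IEEE Trans. Signal Process.}, vol. 59, 2011.
\bibitem{SV} M. Shaghaghi and S. A. Vorobyov, ``Finite-length and asymptotic analysis of correlogram for undersampled data,'' arXiv:1305.5592, 2013.
\bibitem{PR} D. N. Politis and J. P. Romano, ``Bias-corrected nonparametric spectral estimation,'' {\it J. Time Ser. Anal.}, vol. 16, 1995.
\bibitem{BE} P. Borwein and T. Erd\'elyi, ``Nikolskii-type inequalities for shift invariant function spaces,'' {\it Proc. Amer. Math. Soc.}, vol. 134, 2006.
\bibitem{EMM} T. Erd\'elyi, C. Musco and C. Musco, ``Fourier sparse leverage scores and approximate kernel learning,'' arXiv:2006.07340, 2020.
\bibitem{Wang} H. Wang, ``Convergence rates of GP-UCB with estimated covariance parameters,'' arXiv:2612.01049, 2026.
\bibitem{GL} R. D. Gill and B. Y. Levit, ``Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound,'' {\it Bernoulli}, vol. 1, 1995.
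\end{thebibliography}
\end{document}
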